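\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

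\title{Unramified affine Springer fibers and Bott--Samelson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over $\C$ and let $z$ be a regular
semisimple element of its Lie algebra. Kivinen identified the torus
equivariant Borel--Moore homology of the affine Springer fiber
$\Sp_{zt^d}\subset\Gr_G$ with an intersection of ideals indexed by the
positive roots. We give a short proof of this theorem for all $G$ and $d$.
A change of coordinates on each Schubert cell gives a triangular basis of
the homology, and we compare its leading terms with the classes of towers
of projective lines. The only geometric inputs are the Bruhat
decomposition and the basic properties of equivariant homology.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the affine Springer fiber $\Sp_\gamma$ of
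$\gamma=zt^d$ in the affine Grassmannian of a connected reductive group $G$
over $\C$. Here $d\geq 0$ is an integer and $z$ is a regular semisimple
element of the Lie algebra $\fg$. The centralizer of $z$ is a maximal torus
$T$, with Lie algebra $\ft$ and cocharacter lattice $\Lambda$. Both $T$ and
$\Lambda$ act on $\Sp_\gamma$, so the equivariant Borel--Moore homology
$H_*^T(\Sp_\gamma)$ is a module over $\C[\Lambda]\otimes\C[\ft]$.

Let $\Phi$ be the set of roots and $\Phi^+$ the set of roots of a Borel
subgroup $B\supset T$. Write $x^\lambda\in\C[\Lambda]$ for the monomial of
$\lambda\in\Lambda$ and $y_\alpha\in\C[\ft]$ for the linear form of
$\alpha\in\Phi$. Put
\[
\Delta=\prod_{\alpha\in\Phi^+}y_\alpha,\qquad
J_\alpha=\langle y_\alpha,\,1-x^{\alpha^\vee}\rangle
\subset\C[\Lambda]\otimes\C[\ft].
\]
The following result is due to Kivinen \cite[Theorem 1.1]{Kiv}. We reprove
it as Theorem \ref{thm:main}.

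\begin{theorem}\label{thm:intro}
Localization to the $T$-fixed points, followed by multiplication by
$\Delta^d$, is an isomorphism of $\C[\Lambda]\otimes\C[\ft]$-modules from
$H_*^T(\Sp_{zt^d})$ onto the ideal
\[
J^{(d)}=\bigcap_{\alpha\in\Phi^+}J_\alpha^d\subset\C[\Lambda]\otimes\C[\ft].
\]
It respects the gradings, up to the shift by the degree of $\Delta^d$. Thus
$\Delta^dH_*^T(\Sp_{zt^d})$ inherits a multiplication from
$\C[\Lambda]\otimes\C[\ft]$. Moreover, $J^{(d)}$ is free over $\C[\ft]$.
\end{theorem}

\subsection{Relation to earlier proofs}

The proof in \cite{Kiv} builds on the computation of ordinary equivariant
homology by Goresky, Kottwitz and MacPherson \cite{GKM2}. It has three
substantial ingredients. The first is the purity theorem of \cite{GKM3},
which is proved using Moy--Prasad filtrations and Hessenberg varieties. The
second is the description of equivariant homology by orbits of dimension at
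most one \cite{GKM1,Bri}, which reduces the problem to $SL_2$. The third is
the full computation for $SL_2$. For this one enlarges $T$ by loop rotation,
classifies the one-dimensional orbits, and verifies residue identities for
explicit rational functions. That these functions span is then deduced from
the description of the fiber as a chain of Spaltenstein varieties \cite{CL}.

For $GL_n$, Turner \cite{Tur} carries out the reduction to rank one with
subtori of codimension one and Hartogs' lemma, and he allows unequal
valuations. He takes equivariant formality and Kivinen's rank one answer as
inputs. Carlsson and Mellit \cite{CM} work with the paving of \cite{GKM3}
and describe the affine flag version for $GL_n$ inside the nil Hecke
algebra.

\subsection{Cells and leading terms}

Our proof quotes none of the three ingredients. It runs as follows.
\begin{enumerate}
\item In suitable coordinates, $\Sp_\gamma$ meets each Schubert cell in a
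linear subspace. So $H_*^T(\Sp_\gamma)$ has a triangular basis over
$\C[\ft]$ with known leading terms.
\item For each root $\alpha$ and each $m\leq d$, a tower of $m$ projective
lines maps to $\Sp_\gamma$. Its class is
$(1-x^{-\alpha^\vee})^m/y_\alpha^m$, by the binomial theorem.
\item Suitable translates of these classes have the same leading terms as
the basis, up to roots other than $\pm\alpha$. Hence they span once those
roots are inverted. Intersecting over $\alpha$ gives the theorem.
\end{enumerate}
The main saving is in the third step. Because of it, we only need to
\emph{exhibit} some classes in rank one. We never compute the homology of a
rank one fiber, and we use no torus other than $T$.

The individual devices are not new. The cells are those of \cite{GKM3}, and
Lemma \ref{lem:cells} is a direct proof of the special case of their theorem
that we need. The substitution $u\mapsto\Ad(u^{-1})z-z$ on a unipotent group
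goes back to Harish-Chandra, and triangular equations of this kind were used
for affine Springer fibers by Kazhdan and Lusztig \cite{KL}. Triangularity
with respect to fixed points is standard in Schubert calculus \cite{KK}. The
towers are the usual Bott--Samelson resolutions of Schubert varieties for
$SL_2$. Their classes agree, up to signs and monomials, with the generators
found in \cite[Section 3.2]{Kiv}, where a connection with Schubert classes
is suggested. Finally, recovering a free module from its localizations along
the root hyperplanes is also the last step in \cite{Kiv,Tur}, and it appears
earlier in \cite{BFM,BFN}.

\subsection{Organization}

Section \ref{sec:asf} recalls the Bruhat decomposition and describes the
cells of $\Sp_\gamma$. Section \ref{sec:homology} constructs the basis and
the rank one classes, and proves Theorem \ref{thm:intro}. Section
\ref{sec:gln} deduces the freeness of the corresponding polynomial ideal for
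$GL_n$.

\section{Affine Springer fibers}\label{sec:asf}

Let $\cK=\C((t))$ and $\cO=\C[[t]]$, and let $\Gr_G=G(\cK)/G(\cO)$. All
schemes and ind-schemes carry their reduced structure. Let
$\bI\subset G(\cO)$ be the preimage of $B$, and let $C_\lambda\subset\Gr_G$
be the $\bI$-orbit of the point $t^\lambda$.

Fix $\epsilon\in\Lambda\otimes\mathbb{R}$ with
$0<\langle\alpha,\epsilon\rangle<1$ for all $\alpha\in\Phi^+$. For
$\lambda\in\Lambda$, set
\[
E_\lambda=\{(\alpha,j)\in\Phi\times\Z\mid
0<j<\langle\alpha,\lambda+\epsilon\rangle\},\qquad
V_\lambda=\bigoplus_{(\alpha,j)\in E_\lambda}\fg_\alpha t^{-j}.
\]
The inequalities are preserved under addition and cannot hold for two
opposite roots. So $V_\lambda$ is a finite-dimensional Lie subalgebra of
$\fg(\cK)$, consisting of nilpotent elements. We use the Bruhat
decomposition in the following form; see
\cite[Chapters VI, VII and XIII]{Kum}.

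\begin{itemize}
\item[(G1)] $\Gr_G$ is the disjoint union of the $C_\lambda$. The map
$\xi\mapsto t^\lambda\exp(\xi)G(\cO)$ is a $T$-equivariant isomorphism
$V_\lambda\to C_\lambda$.
\item[(G2)] The closure of $C_\lambda$ is a projective variety, equal to the
finite union $\bigcup_{\mu\leq\lambda}C_\mu$. Here $\leq$ is the Bruhat
order, the partial order generated by the relations
$\lambda-j\alpha^\vee<\lambda$ for $(\alpha,j)\in E_\lambda$.
\end{itemize}
To compare with the usual formulation, attach to $(\alpha,j)$ the affine
root hyperplane $\langle\alpha,-\rangle=\langle\alpha,\lambda\rangle-j$.
Reflection in it sends $\lambda$ to $\lambda-j\alpha^\vee$. The set
$E_\lambda$ lists the hyperplanes separating $\lambda$ from the alcove of
$\bI$, which is the alcove containing $-\epsilon$.

\begin{definition}
The affine Springer fiber of $\gamma=zt^d$ is the closed ind-subvariety
\[
X=\Sp_\gamma=\{gG(\cO)\in\Gr_G\mid \Ad(g^{-1})\gamma\in\fg(\cO)\}.
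\]
\end{definition}

Since $T(\cK)$ centralizes $\gamma$, the fiber $X$ contains every point
$t^\lambda$. It is stable under $T$ and under left multiplication by the
elements $t^\lambda$, and these two actions commute.

\begin{lemma}\label{lem:cells}
There is a $T$-equivariant isomorphism, sending $t^\lambda$ to $0$, from
$X\cap C_\lambda$ to the representation
\[
V_\lambda^{\leq d}=\bigoplus_{(\alpha,j)\in E_\lambda,\ j\leq d}
\fg_\alpha t^{-j}.
\]
\end{lemma}

\begin{proof}
As $V_\lambda$ is a nilpotent Lie algebra normalized by $z$, the formula
\[
\psi(\xi)=\Ad(\exp(-\xi))z-z=[z,\xi]-\tfrac12[\xi,[z,\xi]]+\cdots
\]
defines a $T$-equivariant polynomial map $\psi:V_\lambda\to V_\lambda$ with
$\psi(0)=0$. Write $\xi=\sum_{j\geq1}\xi_jt^{-j}$. The coefficient of
$t^{-j}$ in $\psi(\xi)$ is $[z,\xi_j]$ plus a polynomial in
$\xi_1,\ldots,\xi_{j-1}$. Since $z$ is regular, $\ad z$ is invertible on
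every root space. We can therefore solve for $\xi_1,\xi_2,\ldots$ in turn as
polynomials in $\psi(\xi)$, so $\psi$ is an automorphism of the variety
$V_\lambda$.

For $g=t^\lambda\exp(\xi)$ we have $\Ad(g^{-1})\gamma=t^d(z+\psi(\xi))$.
This lies in $\fg(\cO)$ exactly when $\psi(\xi)\in V_\lambda^{\leq d}$. The
lemma now follows from (G1).
\end{proof}

For $\alpha\in\Phi$, let $m_\alpha(\lambda)$ be the multiplicity of the
weight $\alpha$ in $V_\lambda^{\leq d}$. Then $m_\alpha(\lambda)\leq d$, and
$(\alpha,j)\in E_\lambda$ for $1\leq j\leq m_\alpha(\lambda)$. At least one
of $m_\alpha(\lambda)$ and $m_{-\alpha}(\lambda)$ is zero. We denote the
product of the weights of $V_\lambda^{\leq d}$ by
\[
e_\lambda=\prod_{\alpha\in\Phi}y_\alpha^{m_\alpha(\lambda)}.
\]

\begin{example}
For $G=SL_2$, the Bruhat order is
$0<-\alpha^\vee<\alpha^\vee<-2\alpha^\vee<\cdots$. If $\lambda$ is the $i$th
term of this list, counting from zero, then $\dim C_\lambda=i$ and
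$e_\lambda=\pm y_\alpha^{\min(i,d)}$.
\end{example}

\section{Equivariant Borel--Moore homology of $\Sp_\gamma$}
\label{sec:homology}

Write $R=\C[\ft]=H^*_T(pt)$ and let $F$ be its field of fractions. Thus
$R[\Lambda]=\C[\Lambda]\otimes\C[\ft]$. We use the homological grading, in
which linear forms on $\ft$ have degree $-2$ and $x^\lambda$ has degree $0$.

\subsection{Borel--Moore homology}

For a complex $T$-variety $Y$, possibly reducible, $H_*^T(Y)$ denotes
equivariant Borel--Moore homology with complex coefficients. It is a graded
$R$-module, covariant for proper equivariant maps. Each irreducible closed
$T$-stable subvariety $Z$ has a class $[Z]$ of degree $2\dim Z$, and these
classes are compatible with restriction to $T$-stable open subsets. We need
three standard facts; see \cite{AF,Bri}, and \cite{EG} for the third.

\begin{itemize}
\item[(H1)] If $Z\subset Y$ is closed and $T$-stable, there is an $R$-linear
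long exact sequence
\[
\cdots\to H_i^T(Z)\to H_i^T(Y)\to H_i^T(Y\setminus Z)\to H_{i-1}^T(Z)\to\cdots.
\]
\item[(H2)] If $V$ is a representation of $T$, then $H_*^T(V)$ is the free
$R$-module on $[V]$. The origin has class $e(V)[V]$, where $e(V)\in R$ is
the product of the weights of $V$.
\item[(H3)] If $Y$ is smooth, connected and projective with finitely many
fixed points, then
\[
[Y]=\sum_{q\in Y^T}\frac{[q]}{e(T_qY)}\quad\text{in }H_*^T(Y)\otimes_RF.
\]
\end{itemize}

Call $S\subset\Lambda$ a \emph{lower set} if $\mu\leq\lambda\in S$ implies
$\mu\in S$, and put $X_S=X\cap\bigcup_{\mu\in S}C_\mu$. By (G2), the $X_S$
for finite lower sets $S$ are projective and exhaust $X$. As in \cite{Kiv},
the homology of $X$ is the colimit
\[
H=H_*^T(X)=\varinjlim_S H_*^T(X_S).
\]
Let $b_\lambda$ be the class of the closure of $X\cap C_\lambda$.

\begin{proposition}\label{prop:basis}
The classes $b_\lambda$, $\lambda\in\Lambda$, form an $R$-basis of $H$, and
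\begin{equation}\label{eq:triangular}
[t^\lambda]\in e_\lambda b_\lambda+\sum_{\mu<\lambda}Rb_\mu .
\end{equation}
\end{proposition}

\begin{proof}
We show by induction on the finite lower set $S$ that $H_*^T(X_S)$ is free
on the $b_\mu$ with $\mu\in S$. This is clear if $S$ is empty. Otherwise,
let $\lambda$ be maximal in $S$ and put $S'=S\setminus\{\lambda\}$. Then
$X_{S'}$ is closed in $X_S$, with complement
$X\cap C_\lambda\cong V_\lambda^{\leq d}$. Both pieces have homology only in
even degrees, by induction and (H2). So (H1) gives an exact sequence
\[
0\to H_*^T(X_{S'})\to H_*^T(X_S)\to H_*^T(V_\lambda^{\leq d})\to0 .
\]
The class $b_\lambda$ maps to the free generator on the right, which
completes the induction. By (H2), the class $[t^\lambda]-e_\lambda b_\lambda$
maps to zero. Taking $S=\{\mu\mid\mu\leq\lambda\}$ gives
\eqref{eq:triangular}.
\end{proof}

The inclusion of the fixed points gives a map of graded
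$R[\Lambda]$-modules
\[
R[\Lambda]\to H,\qquad x^\lambda\mapsto[t^\lambda].
\]
By \eqref{eq:triangular}, it becomes an isomorphism after tensoring with
$F$. Since $H$ is free over $R$, the inverse embeds $H$ in $F[\Lambda]$ as
an $R[\Lambda]$-submodule. This is the localization map of Theorem
\ref{thm:intro}. From now on we identify $H$ with its image, so that
$[t^\lambda]=x^\lambda$.

\subsection{Classes from $SL_2$}

For $\alpha\in\Phi$, put
\[
u_\alpha=\frac{1-x^{-\alpha^\vee}}{y_\alpha}\in F[\Lambda].
\]

\begin{lemma}\label{lem:sl2}
For every $\alpha\in\Phi$ and $0\leq m\leq d$, we have $u_\alpha^m\in H$.
\end{lemma}

\begin{proof}
Let $s\in T$ act on $\cK^2=\cK v_1\oplus\cK v_2$ by $\diag(\alpha(s),1)$.
Let $Z$ be the $T$-variety of chains of $\cO$-lattices
\[
\cO v_1\oplus t^m\cO v_2=L_0\subset L_1\subset\cdots\subset L_m,
\qquad\dim_\C L_i/L_{i-1}=1.
\]
Choosing $L_i$ amounts to choosing a line in the plane
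$t^{-1}L_{i-1}/L_{i-1}$. So $Z$ is a tower of $\mathbb{P}^1$-bundles, and is
smooth, connected and projective.

Since $\bigwedge^2L_m=\cO\,v_1\wedge v_2$, we have $L_m=g\cO^2$ for a unique
point $g\,SL_2(\cO)$ of $\Gr_{SL_2}$. Let $\varphi:SL_2\to G$ be the
homomorphism attached to $\alpha$, and define
\[
\pi:Z\to\Gr_G,\qquad L_\bullet\mapsto\varphi(g)G(\cO).
\]
This morphism is $T$-equivariant, because $\varphi$ intertwines conjugation
by $\diag(\alpha(s),1)$ with conjugation by $s$.

We check that $\pi$ lands in $X$. For $h=\diag(1,-1)$, the inequality
$m\leq d$ gives
\[
t^dhL_m\subset hL_0=L_0\subset L_m ,
\]
so $\Ad(g^{-1})(t^dh)\in\mathfrak{sl}_2(\cO)$. Write
$z=\frac12\alpha(z)\varphi_*(h)+z'$. Then $z'\in\ft$ and $\alpha(z')=0$, so
$\varphi(g)$ centralizes $z'$. Hence
$\Ad(\varphi(g)^{-1})(t^dz)\in\fg(\cO)$, as required.

A fixed point of $Z$ is obtained by enlarging the lattice, at each of the
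$m$ steps, in the direction of either $v_1$ or $v_2$. The tangent weight
along the corresponding $\mathbb{P}^1$ is $-y_\alpha$ in the first case and
$y_\alpha$ in the second. If $v_1$ is chosen $k$ times, then
$L_m=t^{-k}\cO v_1\oplus t^k\cO v_2$, and the fixed point maps to
$t^{-k\alpha^\vee}$. By (H3), the class $\pi_*[Z]\in H$ is therefore
\[
\sum_{k=0}^m\binom mk
\frac{x^{-k\alpha^\vee}}{(-y_\alpha)^k\,y_\alpha^{m-k}}=u_\alpha^m.\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:main}
Inside $F[\Lambda]$, we have $\Delta^dH=J^{(d)}$. In particular, $J^{(d)}$
is a free $R$-module with basis $\Delta^db_\lambda$, $\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
If $\Phi$ is empty, both sides are $R[\Lambda]$, so assume it is not. For
$\alpha\in\Phi^+$, let $R_\alpha\subset F$ be the ring obtained from $R$ by
inverting the $y_\beta$ for all roots $\beta\neq\pm\alpha$. Put
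\[
M_\alpha=y_\alpha^{-d}J_\alpha^d=\sum_{m=0}^dR[\Lambda]\,u_\alpha^m
=\sum_{m=0}^dR[\Lambda]\,u_{-\alpha}^m .
\]
By Lemma \ref{lem:sl2}, $M_\alpha\subset H$.

Given $\lambda\in\Lambda$, choose $\beta\in\{\alpha,-\alpha\}$ with
$m_{-\beta}(\lambda)=0$, and let $m=m_\beta(\lambda)$. Consider the element
$x^\lambda u_\beta^m$ of $M_\alpha$. Its coefficient at $x^\lambda$ is
$y_\beta^{-m}$. Its other monomials are the $x^{\lambda-j\beta^\vee}$ with
$1\leq j\leq m$, and $\lambda-j\beta^\vee<\lambda$ by (G2). Substituting
\eqref{eq:triangular}, we get
\[
x^\lambda u_\beta^m=\frac{e_\lambda}{y_\beta^m}\,b_\lambda
+\sum_{\mu<\lambda}r_\mu b_\mu ,
\]
where $r_\mu\in R$ because the left side lies in $H$. The coefficient
$e_\lambda/y_\beta^m$ is a product of roots other than $\pm\alpha$, so it is
a unit of $R_\alpha$. Induction on the Bruhat order now shows that every
$b_\lambda$ lies in $R_\alpha M_\alpha$. Thus
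$R_\alpha H=R_\alpha M_\alpha$. Since $\Delta/y_\alpha$ is also a unit of
$R_\alpha$, this gives
\begin{equation}\label{eq:local}
R_\alpha\,\Delta^dH=R_\alpha J_\alpha^d .
\end{equation}

The $y_\alpha$ for $\alpha\in\Phi^+$ are pairwise non-proportional linear
forms, so $\bigcap_\alpha R_\alpha=R$ by unique factorization. Looking at
coordinates in a basis, we get $\bigcap_\alpha R_\alpha N=N$ for every free
$R$-submodule $N\subset F[\Lambda]$. We apply this to $\Delta^dH$, which is
free by Proposition \ref{prop:basis}, and to $R[\Lambda]$. With
\eqref{eq:local}, it yields
\[
\Delta^dH=\bigcap_{\alpha\in\Phi^+}R_\alpha J_\alpha^d
\subset\bigcap_{\alpha\in\Phi^+}R_\alpha[\Lambda]=R[\Lambda].
\]

It remains to see that $R_\alpha J_\alpha^d\cap R[\Lambda]=J_\alpha^d$.
Choose a $\C$-basis $(f_i)$ of $\C[\Lambda]$ containing a basis of each of
the nested ideals $(1-x^{\alpha^\vee})^k\C[\Lambda]$, $0\leq k\leq d$. Let
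$k_i$ be the largest such $k$ for which $f_i$ lies in the $k$th ideal. Then
\[
R[\Lambda]=\bigoplus_iRf_i,\qquad
J_\alpha^d=\bigoplus_i y_\alpha^{d-k_i}Rf_i .
\]
So the assertion reduces to $y_\alpha^nR_\alpha\cap R=y_\alpha^nR$ for
$n\geq0$, which again holds by unique factorization.
\end{proof}

The embedding $H\subset F[\Lambda]$ is induced by the inclusion of the fixed
points. It is therefore canonical, $R[\Lambda]$-linear and compatible with
degrees. Since an ideal is closed under multiplication, Theorem
\ref{thm:main} gives all the assertions of Theorem \ref{thm:intro}.

\begin{remark}
The proof also covers the equivalued elements $\gamma=zt^d$, where
$z\in\ft(\cO)$ is regular modulo $t$. Only the proof of Lemma
\ref{lem:cells} changes. Define $\psi(\xi)$ to be the polar part of
$\Ad(\exp(-\xi))z-z$. This difference lies in the $\cO$-span of $V_\lambda$,
so $\psi(\xi)\in V_\lambda$. Decompose $\xi=\sum_\alpha\xi_\alpha$ by roots.
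The $\alpha$-component of $\psi(\xi)$ is the polar part of
$\alpha(z)\xi_\alpha$, plus a polynomial in the $\xi_\beta$ with
$\langle\beta,\lambda+\epsilon\rangle<\langle\alpha,\lambda+\epsilon\rangle$.
As $\alpha(z)$ is a unit of $\cO$, the map $\psi$ is again an automorphism,
and $X\cap C_\lambda$ again corresponds to $\psi^{-1}(V_\lambda^{\leq d})$.
\end{remark}

\section{The diagonal ideals for $GL_n$}\label{sec:gln}

As in \cite{Kiv}, the theorem for $GL_n$ implies a freeness result of Haiman
\cite{Hai}. The triangular basis makes the passage from Laurent polynomials
to polynomials direct. Write $\bx=(x_1,\ldots,x_n)$ and
$\by=(y_1,\ldots,y_n)$.

\begin{corollary}
The ideal
$\bigcap_{a<b}\langle x_a-x_b,\,y_a-y_b\rangle^d\subset\C[\bx,\by]$ is free
over $\C[\by]$, with basis $\Delta^db_\lambda$, $\lambda\in\Z_{\geq0}^n$.
\end{corollary}

\begin{proof}
Take $G=GL_n$, so that $\Lambda=\Z^n$. Each ideal
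$\langle x_a-x_b,y_a-y_b\rangle^d$ is primary, and its radical does not
contain $x_1\cdots x_n$. Hence the ideal in the statement is
$J^{(d)}\cap F[\bx]$. A generating relation in (G2) replaces two entries
$\lambda_a,\lambda_b$ by $\lambda_a-j,\lambda_b+j$ with
$0<j\leq\lambda_a-\lambda_b$. So $\Z_{\geq0}^n$ is a lower set. By
\eqref{eq:triangular}, $F[\bx]$ is then the $F$-span of the $b_\lambda$ with
$\lambda\in\Z_{\geq0}^n$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
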